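\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dist}{\operatorname{dist}}

\title[Semi-Lagrangian schemes with spline remapping]{Stability and convergence of semi-Lagrangian schemes with polyharmonic spline remapping on embedded manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that semi-Lagrangian advection with local polyharmonic spline interpolation is stable, in a discrete Sobolev norm, on quasi-uniform point clouds on every smooth closed manifold. It converges to arbitrarily high order in the mean square and maximum norms. No filter or hyperviscosity is added, and the time step need not be coupled to the fill distance $h$. Stencils of radius $\mathcal{O}(h\log(1/h))$ suffice, and an example shows that this size is sharp. The same analysis proves that radial basis function finite differences on such stencils converge, without stabilization, to smooth solutions of quasilinear symmetric hyperbolic systems. It also covers semi-Lagrangian schemes that use global kernel interpolation on arbitrary nodes.
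\end{abstract}
\maketitle

\section{Introduction}
We study mesh-free \emph{semi-Lagrangian} (SL) approximations of
\begin{equation}\label{eq:pde}
\partial_t v=\vec a(x,t)\cdot\nabla v+b(x,t)v+c(x,t),\qquad v(\cdot,0)=v_0,
\end{equation}
for $0\le t\le T$. The data are smooth, and $\M\subset\R^D$ is a smooth, connected, closed manifold of dimension $d$. Given nodes $X=\{x_1,\dots,x_N\}\subset\M$ and times $t_m=mh_t$, the method computes values
$$\vv^m_n\approx v(x_n,t_m).$$
In each step it follows the characteristic through $x_n$ back to a \emph{departure point} $\xi_n$. It then \emph{remaps}: it estimates the previous solution at $\xi_n$ from the values on $X$. The spatial resolution is measured by
$$h:=\max_{x\in\M}\dist(x,X).$$

Since remapping is repeated $T/h_t$ times, its stability is the central issue. The uniform convergence theory of Falcone and Ferretti \cite{FF} asks for an interpolant with Lebesgue constant $1$, which limits the order to two. Hangelbroek, Rieger and Wright \cite{HRW} give up interpolation and construct, on algebraic manifolds, remappings of degree $k$ with Lebesgue constant $1+\mathcal O(h_t)$. Their error bound is
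$$C\Bigl(h_t^\ell+\frac1{h_t}\Bigl(\frac h{h_t}\Bigr)^{k+1}\Bigr),$$
where $\ell$ is the order of the time integrator. Each stencil has about $h_t^{-d}$ nodes, and the bound does not tend to zero when the CFL number $h_t/h$ is fixed. They point out that remapping by kernel interpolation performs well but is not covered by this framework, and they call for a more complete stability theory.

Kernel interpolation is the usual choice in mesh-free SL computations \cite{BI,SW}. Shankar and Wright \cite{SW} observed that it can be run without the hyperviscosity that is normally added to radial basis function finite differences (RBF-FD) \cite{FL}. The purpose of this article is to prove stability and convergence for schemes of this kind.

\subsubsection*{Remapping by local interpolation}
Fix an integer $s>d/2$. At a departure point, project the nodes within distance about $\Lambda h$ onto an approximate tangent plane. Interpolate the data there by the polyharmonic spline of order $s$, augmented with polynomials. We show that if $\Lambda\ge\Lambda_0\log(1/h)$, where $\Lambda_0$ depends only on $d$ and $s$, then the error $\ee^m=\vv^m-v(\cdot,t_m)|_X$ satisfies
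\begin{equation}\label{eq:main}
\|\ee^m\|_{\ell_2}\le C\Bigl(h_t^\ell+\frac{h^{2s}}{\vartheta}\Bigr),\qquad
\|\ee^m\|_{\ell_\infty}\le C\Bigl(h_t^\ell+\frac{h^{2s}}{\vartheta^{1+d(s-1)/(4s)}}\Bigr),
\end{equation}
with $\vartheta:=\max(h_t,h^2)$. Time steps $h_t<h^2$ are allowed whenever $s>1+d/2$. At a fixed CFL number and with $\ell\ge 2s-1$, the order is $2s-1$ in $\ell_2$. On surfaces it then exceeds $2s-\frac32$ in the maximum norm.

The proof does not use Lebesgue constants. We show that the local splines are close to a single interpolant of minimal $H^s(\M)$ norm. Their deviation from it vanishes on $X$ and is therefore \emph{orthogonal} to it, so it enters the energy balance only quadratically. The remapping error of a smooth function vanishes on $X$ as well, and the same orthogonality gives the sharp factor $1/h_t$ in the $\ell_2$ bound.

Several ingredients have precedents. Stability through norm-minimizing interpolation appears in the analysis of Hermite methods \cite{GHL}. The closest work is that of Kashiwabara and Takemura \cite{KT} and of Takemura \cite{Ta}, on one-dimensional SL schemes with spline or Hermite interpolation. From them we take the idea of combining the $L_2$ and $H^s$ norms with the factor $h^{2s}/h_t$. Exponential localization of splines is due, in our setting, to Matveev \cite{Ma} and to Hangelbroek, Narcowich and Ward \cite{HNW}. The doubling of the approximation order is as in \cite{Sch}. Global kernel collocation for evolution equations is studied in \cite{PD,We13}. For SL schemes on uniform grids, $\ell_2$ results can be found in \cite{BM,FM}.

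\subsection{Main contributions}
\begin{enumerate}
\item Theorems \ref{thm:main} and \ref{thm:local} give stability and the bounds \eqref{eq:main} with $\mathcal O(\log^dN)$ nodes per stencil. To our knowledge, this is the first convergence theorem for a high-order SL scheme that uses plain local interpolation on scattered nodes in dimension $d\ge2$.
\item For $s>1+d/2$, the growth rate of the scheme per unit time is at most $C(1+e^{-\gamma\Lambda}/h)$. Proposition \ref{prop:sharp} gives an example with growth rate at least $c\,4^{-\Lambda}/h$. So $\Lambda\sim\log(1/h)$ is the threshold for stability in this class of schemes.
\item Theorem \ref{thm:global} treats global kernel interpolation. It needs neither quasi-uniformity nor tangent planes.
\item Theorem \ref{thm:fd} shows that RBF-FD without hyperviscosity converges with order $2s-2$ for quasilinear symmetric hyperbolic systems.
\end{enumerate}

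\subsection{Outline}
Section \ref{sec:scheme} describes the scheme and proves the error bounds under two assumptions. Section \ref{sec:remap} verifies the assumption on the remapping, and then discusses the stencil size and global kernels. Section \ref{sec:fd} treats RBF-FD. Section \ref{sec:end} lists the questions that remain open.

\section{A semi-Lagrangian scheme for advection problems}\label{sec:scheme}
Except in Section \ref{sec:global}, we assume that $X$ is quasi-uniform: $\dist(x_n,x_{n'})\ge qh$ for $n\ne n'$, with $q>0$ fixed. Throughout, $h$ and $h_t$ are smaller than a fixed constant. This constant and the generic constants $C$ may depend on $\M$, $s$, $q$, $T$, the data, and the constants in our hypotheses. They do not otherwise depend on $X$, $h_t$ or $\Lambda$.

\subsection{Minimal norm interpolation}
Using covariant derivatives, put
$$\langle f,g\rangle_j=\sum_{i=0}^j\langle\nabla^if,\nabla^ig\rangle,\qquad |f|_j^2=\langle f,f\rangle_j,\qquad\|f\|_{j,w}^2=\int_\M w\,|f|_j^2 .$$
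We omit $w$ when $w=1$, and write $(f,g)_s=\int_\M\langle f,g\rangle_s$. Let
$$H_X=\{r\in H^s(\M): r|_X=0\},$$
and let $V_X$ be its orthogonal complement. For $\uu\in\R^N$, let $P\uu\in V_X$ be the interpolant of least $H^s$ norm. For a function $f$ we write $Pf=P(f|_X)$, so that on $H^s$ the operator $P$ is the orthogonal projector onto $V_X$. The operator $P$ is used only in the analysis. Our discrete norms are
$$\|\uu\|_X=\|P\uu\|_s,\qquad \|\uu\|_{\ell_2}^2=h^d\sum_n|\uu_n|^2 .$$

For $h\le R\le1$, an \emph{$R$-weight} is a smooth function $w>0$ such that, with a fixed constant $C_w$,
\begin{equation}\label{eq:weight}
|\nabla^jw|\le C_wR^{-j}w\quad(j\le s),\qquad w(x)\le C_w\Bigl(1+\frac{\dist(x,x')}R\Bigr)^{2d}w(x').
\end{equation}

In $\R^d$, let $D^jf$ be the tensor of $j$-th derivatives, and set
$$[f]=\sum_{j=0}^sh^{j-s}|D^jf|.$$
We use two standard facts \cite{NWW,We}. There is $C_1=C_1(d,s)$ with the following properties. Let $B\subset\R^d$ be a ball, and let $Z\subset\R^d$ meet every ball of radius $2h$ centered in $B$.
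\begin{itemize}
\item[(Z1)] If $B$ has radius $C_1h$ and $f\in H^s(B)$ vanishes on $Z\cap B$, then $\|[f]\|_{L_2(B)}\le C(d,s)\|D^sf\|_{L_2(B)}$.
\item[(Z2)] If $B$ has radius at least $C_1h$, then $\sup_B|p|\le2\sup_{Z\cap B}|p|$ for all polynomials $p$ of degree at most $2s-1$.
\end{itemize}

\begin{lemma}\label{lem:basic}
Let $w$ be an $R$-weight, $u\in V_X$ and $r\in H_X$.
\begin{itemize}
\item[(a)] $\|r\|_{j,w}\le Ch^{s-j}\|r\|_{s,w}$ for $0\le j\le s$.
\item[(b)] $\bigl|\int_\M w\langle u,r\rangle_s\bigr|\le C(h/R)\|u\|_{s,w}\|r\|_{s,w}$.
\item[(c)] $\|P\uu\|_0+h^s\|P\uu\|_s\le C\|\uu\|_{\ell_2}$. Also $\|f|_X\|_{\ell_2}\le C(\|f\|_0+h^j\|f\|_j)$ if $d/2<j\le s$.
\item[(d)] If $s>1+d/2$, then $\|f-Pf\|_0\le Ch^{s-1}\|f\|_{s-1}$. Moreover, for each fixed $L$,
$$h^d\sum_n\sup_{B(x_n,Lh)}|\nabla r|^2\le Ch^{2s-2}\|r\|_s^2 .$$
\end{itemize}
\end{lemma}
\begin{proof}
For (a), cover $\M$ by balls of radius $C_1h$ with bounded overlap, and apply (Z1) in normal coordinates. The weight varies by a bounded factor on each ball.

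For (b), note that $wr\in H_X$, so $(u,wr)_s=0$. By the Leibniz rule and \eqref{eq:weight},
$$\Bigl|\int_\M w\langle u,r\rangle_s\Bigr|\le C\sum_{i=1}^sR^{-i}\|u\|_{s,w}\|r\|_{s-i,w}.$$
Now apply (a).

For (c), interpolate $\uu$ by a sum $f^\sharp$ of bumps with disjoint supports of radius $qh/2$. Then $\|f^\sharp\|_0+h^s\|f^\sharp\|_s\le C\|\uu\|_{\ell_2}$. We have $\|P\uu\|_s\le\|f^\sharp\|_s$, and (a) applies to $P\uu-f^\sharp$. The second inequality is the scaled Sobolev inequality, summed over the balls $B(x_n,h)$.

For (d), let $f_h$ be the projection of $f$ onto the Laplace--Beltrami eigenfunctions with eigenvalues at most $h^{-2}$. Then
$$h\|f_h\|_s+\|f-f_h\|_{s-1}+h^{1-s}\|f-f_h\|_0\le C\|f\|_{s-1}.$$
Estimate $f_h-Pf_h$ by (a), and $P(f-f_h)$ by (c) with $j=s-1$. The last claim follows from the scaled Sobolev inequality for $\nabla r$ and from (a).
\end{proof}

\subsection{Algorithm}
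Integrating \eqref{eq:pde} along characteristics expresses $v(x,t_m)$ as a multiple of $v(\cdot,t_{m-1})$ at the departure point of $x$, plus a source term. Let $\Phi_m:\M\to\M$, $\mu_m$ and $\nu_m$ be numerical approximations of the departure map, the multiplier and the source term. Set $\xi_n=\Phi_m(x_n)$.

A \emph{remapping} assigns to data $\uu\in\R^N$ a function $\sigma_n[\uu]$ defined near $\xi_n$ and depending linearly on $\uu$. It may change from step to step. The scheme is
\begin{equation}\label{eq:scheme}
\vv^m_n=\mu_m(x_n)\,\sigma_n[\vv^{m-1}](\xi_n)+\nu_m(x_n),\qquad\vv^0=v_0|_X .
\end{equation}
We denote its linear part by $S_m$, and put $U_mf=\mu_m\cdot(f\circ\Phi_m)$.

\subsection{Key assumptions and main theorem}
\begin{assumption}\label{as:time}
For every $j$,
$$\|\Phi_m-\mathrm{id}\|_{C^j(\M;\R^D)}+\|\mu_m-1\|_{C^j}+\|\nu_m\|_{C^j}\le C_jh_t .$$
In addition, $\|U_mv(\cdot,t_{m-1})+\nu_m-v(\cdot,t_m)\|_\infty\le Ch_t^{\ell+1}$.
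\end{assumption}
This holds for a Runge--Kutta method of order $\ell$ followed by a smooth retraction onto $\M$, together with quadrature of the same order. Consistency is proved in \cite[Sections 2 and 4]{HRW}. The derivative bounds hold because the three maps are smooth in $(x,h_t)$ and reduce to $\mathrm{id}$, $1$ and $0$ at $h_t=0$.

By Assumption \ref{as:time}, $\Phi_m$ is a diffeomorphism. Its differential is an isometry up to $\mathcal O(h_t)$, and its higher covariant derivatives are $\mathcal O(h_t)$. In particular, the points $\xi_n$ are $qh/2$-separated. The chain rule gives, for each fixed $j$,
\begin{equation}\label{eq:chain}
|U_mf|_j\le(1+Ch_t)\,|f|_j\circ\Phi_m,\qquad \|U_mf\|_{j,w\circ\Phi_m}\le(1+Ch_t)\|f\|_{j,w}.
\end{equation}
For $0\le\theta\le1$, let $\Phi^\theta(x)$ be the point of $\M$ closest to $(1-\theta)x+\theta\Phi_m(x)$. The functions $f_\theta=(1-\theta+\theta\mu_m)\,f\circ\Phi^\theta$ join $f$ to $U_mf$, and they satisfy
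\begin{equation}\label{eq:path}
\partial_\theta f_\theta=L_\theta f_\theta .
\end{equation}
Here $L_\theta$ is a real first-order differential operator whose coefficients are $\mathcal O(h_t)$ in every $C^j$ norm. Hence
\begin{equation}\label{eq:diff}
\|U_mf-f\|_{s-1}\le Ch_t\|f\|_s .
\end{equation}

The next assumption takes the place of a bound on the Lebesgue constant.
\begin{assumption}\label{as:remap}
There is $\epsilon\ge0$ such that the following holds in every step.
\begin{enumerate}
\item Stability: for each $\uu\in\R^N$ there is $r\in H_X$ such that $\sigma_n[\uu]=P\uu+r$ near $\xi_n$ for all $n$, and
$$\|r\|_{s,w}\le C(h+\epsilon)\|P\uu\|_{s,w}.$$
\item Approximation: for each $g\in C^{2s}(\M)$ there is $\eta\in H_X$ such that $\sigma_n[g|_X]=g+\eta$ near $\xi_n$ for all $n$, and
$$\|\eta\|_{s,w}\le C(h^s+\epsilon)\|g\|_{C^{2s}}\|1\|_{0,w}.$$
\end{enumerate}
Both inequalities are required for all $R$-weights with $h\le R\le1$.
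\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:time} and \ref{as:remap} hold.
\begin{itemize}
\item[(i)] We have $\|S_m\uu\|_X\le\bigl(1+C(h_t+h^2+\epsilon^2)\bigr)\|\uu\|_X$. If $s>1+d/2$, then also
$$\|S_m\uu\|_X\le\bigl(1+Ch_t(1+\epsilon/h)\bigr)\|\uu\|_X .$$
\item[(ii)] Suppose that $\epsilon\le h^s$, and that either $h_t\ge h^2$ or $s>1+d/2$. Then \eqref{eq:main} holds for all $t_m\le T$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $u=P\uu$. By Assumption \ref{as:remap}, $PS_m\uu=PU_m(u+r)$. The first bound follows from \eqref{eq:chain} and the identity $\|u+r\|_s^2=\|u\|_s^2+\|r\|_s^2$.

Now let $s>1+d/2$, and let $r\in H_X$ be arbitrary. Suppose first that $h_t\le h$. Since $r(x_n)=0$ and $\dist(x_n,\xi_n)\le Ch_t$, Lemma \ref{lem:basic}(d) gives $\|(U_mr)|_X\|_{\ell_2}\le Ch_th^{s-1}\|r\|_s$. By Lemma \ref{lem:basic}(c),
\begin{equation}\label{eq:small}
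\|PU_mr\|_s+h^{-s}\|PU_mr\|_0\le C(h_t/h)\|r\|_s .
\end{equation}
If $h_t>h$, the bound on the first term follows directly from \eqref{eq:chain}. In both cases
$$\|PU_m(u+r)\|_s\le(1+Ch_t)\|u\|_s+C(h_t/h)(h+\epsilon)\|u\|_s,$$
which is the second bound.

(ii) \emph{Step 1: the error equation.} Define $g^0=v_0$ and $g^m=U_mg^{m-1}+\nu_m$. By \eqref{eq:chain} and Assumption \ref{as:time},
$$\|g^m\|_{C^{2s}}\le C,\qquad\|g^m-v(\cdot,t_m)\|_\infty\le Ch_t^\ell .$$
It remains to estimate $u^m=P(\vv^m-g^m|_X)$. Apply Assumption \ref{as:remap} to $u^{m-1}|_X$ and to $g^{m-1}$, and let $z^m=r+\eta\in H_X$. Then $u^0=0$ and
\begin{equation}\label{eq:error}
u^m=PU_m(u^{m-1}+z^m),\qquad\|z^m\|_{s,w}\le Ch\|u^{m-1}\|_{s,w}+Ch^s\|1\|_{0,w}.
\end{equation}
We introduce two length scales and an energy:
$$\lambda=h\vartheta^{-1/(2s)},\qquad R=h\vartheta^{-1/2},\qquad E_w(f)=\|f\|_{s,w}^2+\lambda^{-2s}\|f\|_{0,w}^2 .$$
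Note that $h\le\lambda\le R\le1$.

\emph{Step 2: the case $h_t\ge h^2$.} Here $h/R=(h/\lambda)^s=h_t^{1/2}$. Let $w$ be an $R$-weight, $u\in V_X$ and $r\in H_X$. Lemma \ref{lem:basic}(a,b) gives $\|r\|_{s,w}^2\le E_w(r)\le C\|r\|_{s,w}^2$ and
$$|E_w(u+r)-E_w(u)-E_w(r)|\le Ch_t^{1/2}E_w(u)^{1/2}\|r\|_{s,w}.$$
By Young's inequality,
\begin{equation}\label{eq:pyth}
(1-Ch_t)E_w(u)\le E_w(u+r)\le(1+h_t)E_w(u)+C\|r\|_{s,w}^2 .
\end{equation}
The left inequality says that $E_w(Pf)\le(1+Ch_t)E_w(f)$ for every $f\in H^s$.

We let the weight move with the flow. Take either $w_0=1$ or
$$w_0(x)=(1+|x-x_*|^2/R^2)^{-d}\qquad\text{with }x_*\in\M,$$
and set $w_m=w_{m-1}\circ\Phi_m$. The maps $\Psi_m=\Phi_1\circ\dots\circ\Phi_m$ are uniformly bi-Lipschitz for $t_m\le T$. This fact and \eqref{eq:chain}, used with $\mu_m=1$, show that the $w_m$ are $R$-weights with a common constant. It also gives $\int w_m\le C\int w_0$.

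We apply to \eqref{eq:error} the left side of \eqref{eq:pyth}, then \eqref{eq:chain}, and then the right side of \eqref{eq:pyth}. Since $h^2\le h_t$, this yields
\begin{align*}
E_{w_m}(u^m)&\le(1+Ch_t)E_{w_{m-1}}(u^{m-1}+z^m)\\
&\le(1+Ch_t)E_{w_{m-1}}(u^{m-1})+Ch^{2s}\int_\M w_0 .
\end{align*}
Summing over at most $T/h_t$ steps, we obtain
\begin{equation}\label{eq:energy}
E_{w_m}(u^m)\le C\lambda^{2s}\int_\M w_0 .
\end{equation}

\emph{Step 3: the case $h_t<h^2$.} Now $R=1$ and $\lambda^s=h^{s-1}$, and we only use $w=1$. For $u\in V_X$ we have $(I-P)U_mu=(I-P)(U_mu-u)$. Lemma \ref{lem:basic}(d), \eqref{eq:chain} and \eqref{eq:diff} therefore give
$$\|PU_mu\|_0\le(1+Ch_t)\|u\|_0+Ch_th^{s-1}\|u\|_s .$$
Also $\|PU_mu\|_s\le(1+Ch_t)\|u\|_s$. Hence $E_1(PU_mu)\le(1+Ch_t)E_1(u)$. Estimating $PU_mz^m$ by \eqref{eq:small} and \eqref{eq:error}, we find
$$E_1(u^m)^{1/2}\le(1+Ch_t)E_1(u^{m-1})^{1/2}+Ch_th^{s-1}.$$
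So \eqref{eq:energy} holds in this case too, with $w_m=1$.

\emph{Step 4: conclusion.} With $w_0=1$, Lemma \ref{lem:basic}(c) and \eqref{eq:energy} give
$$\|u^m|_X\|_{\ell_2}\le C\lambda^sE_1(u^m)^{1/2}\le C\lambda^{2s}=Ch^{2s}/\vartheta .$$
For the uniform bound, fix $x$ and $m$. In the case of Step 2, use the decaying weight with $x_*=\Psi_m(x)$. In the case of Step 3, use $w_0=1$. Either way, $w_m$ is bounded below by a positive constant on $B(x,R)\supset B(x,\lambda)$, and $\int w_0\le CR^d$. The Sobolev inequality on $B(x,\lambda)$ gives
$$|u^m(x)|\le C\lambda^{s-d/2}E_{w_m}(u^m)^{1/2}\le C\lambda^{2s}(R/\lambda)^{d/2}.$$
Since $(R/\lambda)^{d/2}=\vartheta^{-d(s-1)/(4s)}$, the proof is complete.
\end{proof}

\section{The remapping operator}\label{sec:remap}
Let $\phi(t)=t^{2s-d}$ if $d$ is odd, and $\phi(t)=t^{2s-d}\log t$ if $d$ is even. Fix a polynomial degree $\kappa$ with $s-1\le\kappa\le2s-1$, and a constant $C_0\ge1$. Let
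$$\rho=\Lambda h,\qquad \Lambda_*:=8C_1+8\le\Lambda\le h^{-1/2},$$
and write $B_t$ for the ball of radius $t$ about the origin in $\R^d$.

For each departure point $\xi$ we choose a chart and a stencil.
\begin{itemize}
\item The \emph{chart} $y$ maps a neighborhood of $\xi$ onto $B_{2C_0\rho}$, with $|y(\xi)|\le2h$. In this chart the metric satisfies $|\mathsf g_{ij}-\delta_{ij}|\le C_0h$, and its derivatives up to order $2s$ are bounded by $C_0$.
\item The \emph{stencil} is any set $Y\subset X$ with $X\cap y^{-1}(B_\rho)\subset Y\subset y^{-1}(B_{C_0\rho})$.
\end{itemize}
For a suitable $C_0$, normal coordinates are admissible. So is orthogonal projection onto any plane that makes an angle $\mathcal O(h^{1/2})$ with $T_\xi\M$, such as a least squares plane of the stencil. Nearest-neighbor stencils are admissible, whether they are centered at $\xi$ or at the node closest to $\xi$. In all cases $\#Y\le C\Lambda^d$.

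We identify points with their coordinates. The local interpolant is
\begin{equation}\label{eq:phs}
\sigma[\uu]=\sigma^0+p,\qquad\sigma^0(y)=\sum_{y_j\in Y}k_j\,\phi(|y-y_j|),\qquad\deg p\le\kappa .
\end{equation}
It is determined by the conditions that $\sigma[\uu]=\uu$ on $Y$ and that $\sum_jk_j\pi(y_j)=0$ for all polynomials $\pi$ of degree at most $\kappa$. It exists and is unique by (Z2), and it reproduces polynomials of degree at most $\kappa$. By Duchon's theory \cite{Du,We}, $D^s\sigma^0\in L_2(\R^d)$ and
\begin{equation}\label{eq:duchon}
\int_{\R^d}D^s\sigma^0\cdot D^sf=c_{d,s}\sum_jk_jf(y_j)\qquad\text{whenever }D^sf\in L_2(\R^d).
\end{equation}

\begin{theorem}\label{thm:local}
There is $\gamma=\gamma(d,s)>0$ such that the interpolants \eqref{eq:phs} satisfy Assumption \ref{as:remap} with $\epsilon=e^{-\gamma\Lambda}$, for every $qh/2$-separated family of points $\xi_n$. In particular, Theorem \ref{thm:main}(ii) applies when $\Lambda\ge(s/\gamma)\log(1/h)$.
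\end{theorem}

\subsection{Localization}
We first bound the interpolation error on the whole stencil, and then improve the bound near its center. We write $\sigma[f]$ for the interpolant of $f|_Y$.

\begin{lemma}\label{lem:crude}
If $f\in H^s(B_{C_0\rho})$, then
$$\|D^s(\sigma[f]-f)\|_{L_2(B_\rho)}\le C\Lambda^s\|D^sf\|_{L_2(B_{C_0\rho})}.$$
\end{lemma}
\begin{proof}
Consider first data with $|\uu|\le1$ on $Y$. A sum $f^\sharp$ of disjoint bumps interpolates them, with $\|D^sf^\sharp\|_{L_2}\le Ch^{-s}\rho^{d/2}$. The coefficients $k_j$ annihilate $p$, so $\sum k_j\sigma^0(y_j)=\sum k_jf^\sharp(y_j)$. By \eqref{eq:duchon},
$$\|D^s\sigma^0\|_{L_2}^2=\int D^s\sigma^0\cdot D^sf^\sharp,\qquad\text{and hence}\qquad\|D^s\sigma^0\|_{L_2}\le Ch^{-s}\rho^{d/2}.$$
The Bramble--Hilbert lemma provides a polynomial $\pi$ of degree less than $s$ with $|\sigma^0-\pi|\le C\Lambda^s$ on $B_\rho$. Thus $|p+\pi|\le C\Lambda^s$ at the nodes in $B_\rho$, and by (Z2) on all of $B_\rho$. It follows that $|D^sp|\le C\Lambda^s\rho^{-s}=Ch^{-s}$ there. We have shown that
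$$\|D^s\sigma[\uu]\|_{L_2(B_\rho)}\le Ch^{-s}\rho^{d/2}\max_Y|\uu| .$$
Now subtract from $f$ a polynomial of degree less than $s$, which does not change $\sigma[f]-f$. We may then assume that $\sup|f|\le C\rho^{s-d/2}\|D^sf\|_{L_2(B_{C_0\rho})}$, and the claim follows.
\end{proof}

By a \emph{test function} we mean a function $\psi\in H^s$ that has compact support in $B_\rho$ and vanishes at the nodes.

\begin{lemma}\label{lem:decay}
There is $\beta=\beta(d,s)\in(0,1]$ with the following property. Suppose that $f\in H^s(B_{C_0\rho})$ and $0\le F\in L_2(B_\rho)$ satisfy
\begin{equation}\label{eq:load}
\Bigl|\int D^sf\cdot D^s\psi\Bigr|\le\int F\,[\psi]\qquad\text{for all test functions }\psi .
\end{equation}
Then $\zeta=\sigma[f]-f$ satisfies
$$\int_{B_{4h}}[\zeta]^2\le C\int_{B_\rho}e^{-\beta|y|/h}F^2+Ce^{-\beta\Lambda/4}\int_{B_{C_0\rho}}|D^sf|^2 .$$
\end{lemma}
\begin{proof}
We have $\Delta^sp=0$, because $\kappa\le2s-1$. Together with \eqref{eq:duchon}, this gives $\int D^s\sigma[f]\cdot D^s\psi=0$ for all test functions. So \eqref{eq:load} holds with $\zeta$ in place of $f$.

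Let $\omega(y)=\exp\bigl(-\beta(1+|y|^2/h^2)^{1/2}\bigr)$. Then $|D^j\omega|\le C\beta h^{-j}\omega$ for $1\le j\le s$. Put
$$J=\int_{B_\rho}\omega|D^s\zeta|^2,\qquad J_0=\int_{B_\rho}|D^s\zeta|^2 .$$
The function $\zeta$ vanishes at all nodes in $B_\rho$. Applying (Z1) on balls of radius $C_1h$ that cover $B_{3\rho/4}$ with bounded overlap, we get
\begin{equation}\label{eq:zeta}
\int_{B_{3\rho/4}}\omega[\zeta]^2\le CJ,\qquad\int_{B_{3\rho/4}}[\zeta]^2\le CJ_0 .
\end{equation}

Choose a cutoff $0\le\chi\le1$ that equals $1$ on $B_{\rho/2}$, is supported in $B_{3\rho/4}$, and satisfies $|D^j\chi|\le Ch^{-j}$. Then $\psi=\chi\omega\zeta$ is a test function, and $[\psi]\le C\omega[\zeta]$. The difference $D^s\psi-\chi\omega D^s\zeta$ is bounded by $C\beta\omega[\zeta]$ on $B_{\rho/2}$, and by $C\omega[\zeta]$ on the rest of $B_{3\rho/4}$. Outside $B_{\rho/2}$ we have $\omega\le e^{-\beta\Lambda/2}$. Inserting $\psi$ into \eqref{eq:load} for $\zeta$ and using \eqref{eq:zeta}, we obtain
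$$J\le CJ^{1/2}\Bigl(\int_{B_\rho}\omega F^2\Bigr)^{1/2}+C\beta J+Ce^{-\beta\Lambda/2}J_0 .$$
These constants depend only on $d$ and $s$. Choose $\beta$ so that $C\beta\le\frac12$. Then $J\le C\int\omega F^2+Ce^{-\beta\Lambda/2}J_0$.

Finally, bound $J_0$ by Lemma \ref{lem:crude}, and note that $\Lambda^{2s}e^{-\beta\Lambda/2}\le Ce^{-\beta\Lambda/4}$. The result follows from \eqref{eq:zeta}, since $\omega$ is bounded below on $B_{4h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose smooth bumps $\theta_n$ with disjoint supports in $B(\xi_n,qh/4)$, such that $\theta_n=1$ near $\xi_n$ and $|\nabla^j\theta_n|\le Ch^{-j}$. In the chart at $\xi_n$, the support of $\theta_n$ lies in $B_{4h}$. For $f\in H^s(\M)$, define
$$\mathcal Gf=\sum_n\theta_n\zeta_n,\qquad\zeta_n=\sigma_n[f]-f .$$
Then $\mathcal Gf\in H_X$, and $\sigma_n[f]=f+\mathcal Gf$ near $\xi_n$. By the Leibniz rule,
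\begin{equation}\label{eq:glue}
\|\mathcal Gf\|_{s,w}^2\le C\sum_nw(\xi_n)\int_{B_{4h}}[\zeta_n]^2 ,
\end{equation}
where the $n$-th integral is taken in the $n$-th chart. We set $\gamma=\beta/10$.

\emph{Stability.} Let $u=P\uu$ and $r=\mathcal Gu$. A test function $\psi$, extended by zero, belongs to $H_X$. In the chart we therefore have
$$0=(u,\psi)_s=\int D^su\cdot D^s\psi+\sum_{|\alpha|,|\alpha'|\le s}\int A_{\alpha\alpha'}\,\partial^\alpha u\,\partial^{\alpha'}\psi .$$
The coefficients $A_{\alpha\alpha'}$ are bounded in $C^1$, and they are $\mathcal O(h)$ when $|\alpha|=|\alpha'|=s$. If $|\alpha'|<s$, then $|\partial^{\alpha'}\psi|\le h[\psi]$. If $|\alpha'|=s>|\alpha|$, one integration by parts reduces the term to the previous case. Thus \eqref{eq:load} holds for $f=u$ with $F=Ch|u|_s$.

By Lemma \ref{lem:decay} and \eqref{eq:glue},
$$\|r\|_{s,w}^2\le C\int_\M|u|_s^2(x)\sum_nw(\xi_n)\Bigl(h^2e^{-\beta\dist(x,\xi_n)/(2h)}+e^{-\beta\Lambda/4}\,1_{\{\dist(x,\xi_n)\le C\rho\}}\Bigr)dx .$$
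By \eqref{eq:weight}, $w(\xi_n)\le C(1+\dist(x,\xi_n)/h)^{2d}w(x)$. As the $\xi_n$ are separated, the sum over $n$ is at most
$$C(h^2+\Lambda^{3d}e^{-\beta\Lambda/4})\,w(x)\le C(h+e^{-\gamma\Lambda})^2w(x).$$
This is item 1 of Assumption \ref{as:remap}.

\emph{Approximation.} Let $\eta=\mathcal Gg$. For a test function $\psi$ we have
$$\int D^sg\cdot D^s\psi=\int\psi\,(-\Delta)^sg,\qquad|\psi|\le h^s[\psi].$$
So \eqref{eq:load} holds for $f=g$ with $F=Ch^s\|g\|_{C^{2s}}$. By Lemma \ref{lem:decay} and \eqref{eq:glue},
$$\|\eta\|_{s,w}^2\le C(h^{2s}+\Lambda^de^{-\beta\Lambda/4})\,\|g\|_{C^{2s}}^2\sum_nh^dw(\xi_n).$$
The last sum is at most $C\int_\M w$. This is item 2.
\end{proof}

\subsection{The size of the stencil}
The logarithm in Theorem \ref{thm:local} cannot be avoided. One extra node on one side of the stencil is enough to show this.

Let $\M$ be the unit circle with $N$ equally spaced nodes, so that $h=\pi/N$. Use arclength as the coordinate, and let $\vec a=-1$ and $b=c=0$. The exact departure points are $\xi_n=x_n-h_t$. Take $s=2$ and $\kappa=1$, which gives natural cubic splines. Let the stencil for $\xi_n$ be $x_{n-k},\dots,x_{n+k+1}$. This choice is admissible with $\Lambda=2k$.

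\begin{proposition}\label{prop:sharp}
If $h_t\le4^{-\Lambda}h/5$, the spectral radius of the iteration matrix of this scheme is at least
$$1+4^{-\Lambda}\frac{h_t}{4h}.$$
Consequently, if $\Lambda\le\Lambda_1\log(1/h)$ with $\Lambda_1<1/\log4$, the amplification over unit time exceeds every power of $1/h$, in every norm.
\end{proposition}
\begin{proof}
Let $\chi$ be the natural cubic spline with knots $-k,\dots,k+1$ that equals $1$ at $0$ and vanishes at the other knots. Every diagonal entry of the iteration matrix equals $\chi(-\theta)$, where $\theta=h_t/(2h)$. By considering the trace, the spectral radius is at least $\chi(-\theta)$.

We compute $\chi'(0)$ from the fact that $\chi$ minimizes $\int(\chi'')^2$. A cubic on $[0,1]$ with end values $e,0$ and end slopes $a,a'$ has energy
$$4(a^2+aa'+a'^2)+12e(a+a')+12e^2 .$$
Let $\alpha_ja^2$ be the least energy on $[0,j]$ of a function that vanishes at $0,\dots,j$ and has slope $a$ at $0$. Minimizing over $a'$ with $e=0$ gives
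$$\alpha_0=0,\qquad\alpha_j=4-\frac4{4+\alpha_{j-1}} .$$
With $e=1$, the same minimization gives the least energy $\alpha_ja^2+(6\alpha_j-12)a+\text{const}$. Adding the contributions of the two sides of $0$ and minimizing over $a$, we find
$$\chi'(0)=-3\,\frac{\alpha_{k+1}-\alpha_k}{\alpha_{k+1}+\alpha_k}.$$
We have $\alpha_1=3$ and $0\le\alpha_j\le4$. The recursion then gives $\alpha_{j+1}-\alpha_j\ge(\alpha_j-\alpha_{j-1})/16$. Hence $\chi'(0)\le-16^{-k}$.

Comparison with the Hermite cubic that has zero slope at every knot gives $\int(\chi'')^2\le24$. Since $\chi''$ is linear on $[-1,0]$, it follows that $|\chi''|\le10$ there. For $\theta\le16^{-k}/10$ we conclude that
$$\chi(-\theta)\ge1+16^{-k}\theta-5\theta^2\ge1+\tfrac12\,16^{-k}\theta .$$
This is the stated bound. Over unit time it gives an amplification of at least $\exp(4^{-\Lambda}/(8h))$.
\end{proof}

\subsection{Global kernel interpolation}\label{sec:global}
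Let $K$ be a positive definite kernel on $\M$. Assume that its integral operator is an invertible elliptic pseudodifferential operator of order $-2\tau$, for a real number $\tau>d/2$. An example is the restriction to $\M$ of the Mat\'ern kernel on $\R^D$ with Fourier transform $(1+|\omega|^2)^{-\tau-(D-d)/2}$. Its evaluation requires only Euclidean distances.

Let $A$ be the inverse of the integral operator. The native norm $\|f\|_K^2=\int_\M fAf$ is equivalent to the $H^\tau$ norm, and kernel interpolation $P_K$ on $X$ is an orthogonal projector for it.

\begin{theorem}\label{thm:global}
Let $X$ be any finite set with small fill distance $h$, and let Assumption \ref{as:time} hold. With $\sigma_n=P_K$ for all $n$, the scheme \eqref{eq:scheme} satisfies
$$\|P_KS_m\uu\|_K\le(1+Ch_t)\|P_K\uu\|_K,\qquad\|P_K\vv^m-v(\cdot,t_m)\|_0\le C\Bigl(h_t^\ell+\frac{h^{2\tau}}{h_t}\Bigr).$$
\end{theorem}
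\begin{proof}
Along the path \eqref{eq:path}, the derivative of $\|f_\theta\|_K^2$ is the quadratic form of
$$AL_\theta+L_\theta^*A=[A,L_\theta]+(L_\theta+L_\theta^*)A .$$
This operator has order $2\tau$, and its norm from $H^\tau$ to $H^{-\tau}$ is $\mathcal O(h_t)$. Hence $\|U_mf\|_K\le(1+Ch_t)\|f\|_K$, which proves stability.

Functions $r\in H^\tau$ that vanish on $X$ satisfy $\|r\|_0\le Ch^\tau\|r\|_K$, with no condition on the separation of the nodes \cite{FW}. For $\eta=P_Kg-g$, orthogonality gives
$$\|\eta\|_K^2=-\int_\M\eta\,Ag\le Ch^\tau\|\eta\|_K\|g\|_{H^{2\tau}},\qquad\text{so}\qquad\|\eta\|_K\le Ch^\tau\|g\|_{H^{2\tau}} .$$

Put $E(f)=\|f\|_K^2+h_th^{-2\tau}\|f\|_0^2$. Then \eqref{eq:pyth} holds for $E$, with $\|r\|_K$ on the right, for $u$ in the range of $P_K$ and $r$ vanishing on $X$. Indeed, the cross term in $\|u+r\|_K^2$ vanishes, and the $L_2$ cross term is estimated as before.

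With $g^m$ as in the proof of Theorem \ref{thm:main}, the function $u^m=P_K(\vv^m-g^m|_X)$ satisfies $u^m=P_KU_m(u^{m-1}+\eta)$, where $\eta=P_Kg^{m-1}-g^{m-1}$. Therefore
$$E(u^m)\le(1+Ch_t)E(u^{m-1})+Ch^{2\tau},$$
and so $\|u^m\|_0\le Ch^{2\tau}/h_t$. It remains to add the bounds $\|P_Kg^m-g^m\|_0\le Ch^{2\tau}$ and $\|g^m-v(\cdot,t_m)\|_0\le Ch_t^\ell$.
\end{proof}

\section{Finite differences for hyperbolic systems}\label{sec:fd}
If the stencils are centered at the nodes, then \eqref{eq:scheme} tends to the RBF-FD method as $h_t\to0$. In this limit we can treat nonlinear systems
\begin{equation}\label{eq:system}
\partial_tv=\sum_iA_i(x,t,v)\,Z_iv+f(x,t,v).
\end{equation}
Here $v$ is vector valued, the $Z_i$ are finitely many smooth vector fields on $\M$, the $A_i$ are smooth symmetric matrices, and $f$ is smooth. The shallow water equations on a surface have this form when the unknowns are the Cartesian velocity components and twice the gravity wave speed.

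Let $\sigma_n$ be the interpolant \eqref{eq:phs} for the point $\xi_n=x_n$, applied to each component. The RBF-FD method is
\begin{equation}\label{eq:fd}
\dot\vv_n=\sum_iA_i(x_n,t,\vv_n)\,(Z_i\sigma_n[\vv])(x_n)+f(x_n,t,\vv_n),\qquad\vv(0)=v(\cdot,0)|_X .
\end{equation}

\begin{theorem}\label{thm:fd}
Let $s>1+d/2$ and $\Lambda\ge(s/\gamma)\log(1/h)$. Let $v$ be a smooth solution of \eqref{eq:system} on $[0,T]$. For small $h$, the solution of \eqref{eq:fd} exists on $[0,T]$, and
$$\|\vv(t)-v(\cdot,t)|_X\|_X\le Ch^{s-1},\qquad\|\vv(t)-v(\cdot,t)|_X\|_{\ell_2}\le Ch^{2s-2}.$$
If \eqref{eq:system} is linear, homogeneous and autonomous, then all eigenvalues of the RBF-FD matrix have real part at most $C$.
\end{theorem}
\begin{proof}
Let $u=P(\vv-v|_X)$. We work on the maximal time interval on which $\|u\|_s\le1$, and we suppress the sum over $i$ and the arguments $x,t$.

By Theorem \ref{thm:local}, $\sigma_n[\vv]=v+u+z$ near each $x_n$, where $z\in H_X$ and $\|z\|_s\le C(h\|u\|_s+h^s)$. Since $\vv_n=(v+u)(x_n)$, subtracting \eqref{eq:system} from \eqref{eq:fd} gives $\partial_tu=PG+P\mathbf b$, where
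\begin{align*}
G&=A(v+u)Zu+\bigl(A(v+u)-A(v)\bigr)Zv+f(v+u)-f(v),\\
\mathbf b_n&=\bigl(A(v+u)Zz\bigr)(x_n).
\end{align*}
Lemma \ref{lem:basic}(c,d) yields
\begin{equation}\label{eq:b}
\|P\mathbf b\|_0+h^s\|P\mathbf b\|_s\le Ch^{s-1}\|z\|_s\le Ch^s\bigl(\|u\|_s+h^{s-1}\bigr).
\end{equation}

Because $u\in V_X$, the elliptic operator of order $2s$ associated with $(\cdot,\cdot)_s$ maps $u$ to a combination of point masses. These lie in $H^{1-s}$, so $u\in H^{s+1}$. Hence $G\in H^s$ and $(u,PG)_s=(u,G)_s$.

We now use the usual energy and Moser estimates for symmetric hyperbolic systems \cite[Chapters 13 and 16]{Tay}. For $s>1+d/2$ and $\|u\|_s\le1$, they state that
$$(u,G)_s\le C\|u\|_s^2,\qquad\int_\M u\cdot G\le C\|u\|_0^2,\qquad\|G\|_{s-1}\le C\|u\|_s .$$
The first of these and \eqref{eq:b} give
$$\frac d{dt}\|u\|_s\le C\bigl(\|u\|_s+h^{s-1}\bigr).$$
Thus $\|u\|_s\le Ch^{s-1}$. For small $h$ this is less than $1$, so the time interval is all of $[0,T]$.

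Next, Lemma \ref{lem:basic}(d) gives $\|G-PG\|_0\le Ch^{s-1}\|u\|_s\le Ch^{2s-2}$. Together with \eqref{eq:b}, this shows that
$$\frac d{dt}\|u\|_0\le C\bigl(\|u\|_0+h^{2s-2}\bigr).$$
The $\ell_2$ bound follows from Gronwall's inequality and Lemma \ref{lem:basic}(c).

In the linear homogeneous case, repeat the argument with $v=0$ and arbitrary initial data. Then $\|z\|_s\le Ch\|u\|_s$, and we obtain $\|\vv(t)\|_X\le e^{Ct}\|\vv(0)\|_X$. This bounds the real parts of the eigenvalues.
\end{proof}

\section{Concluding remarks}\label{sec:end}
Local polyharmonic interpolation gives a stable SL scheme because it nearly minimizes a Sobolev norm, and advection changes that norm by only a factor $1+\mathcal O(h_t)$ per step. This holds on every smooth closed manifold, and logarithmically growing stencils are both sufficient and, in general, necessary.

Several questions remain. Our stability estimate is in the norm $\|\cdot\|_X$, and we do not claim that the solution operators are uniformly bounded on $\ell_2$ or $\ell_\infty$. We do not know whether the extra factor $\vartheta^{-d(s-1)/(4s)}$ in the uniform error bound is needed. The local theory requires $\phi$ to be polyharmonic in dimension $d$. On surfaces it therefore covers $t^{2s-2}\log t$, but not the odd powers that are also widely used. Finally, our results do not apply to the fixed-stencil least squares and $\ell_1$ remappings tested in \cite{HRW}.

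\end{document}
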